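\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\bA}{\mathbf A}
\newcommand{\e}{\mathbf e}
\newcommand{\ts}{\stackrel{2s}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\title{A short proof of the homogenization theorem for elastodynamics with a strong magnetic field and soft inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

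\begin{abstract}
Briane and Casado-D\'iaz have homogenized the motion of an elastic body with soft inclusions in a strong oscillating magnetic field. In the limit, the hard phase is at rest if the field has two directions on the interface. Otherwise it moves along the field according to a wave equation with memory. We give a short proof of this alternative. After one integration in time, the two-scale limit problem follows from two applications of the product rule, and its uniqueness follows by testing it with its own solution. Neither a density theorem for constrained test functions nor a dual problem is needed. Lifting the interface direction with least energy then gives the homogenized equation in a shorter form. It also restores a term which the original formulas omit when the direction of the field varies in the inclusions.
\end{abstract}

\section{Introduction}
We are concerned with the limit $\ep\to0$ in the system
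\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\displaystyle \partial_{tt}u_\ep-\Div\Big(\bA_\ep\Big(\frac x\ep\Big)\e(u_\ep)\Big)+\frac1\ep\,b\Big(\frac x\ep\Big)\times\partial_tu_\ep=f&\text{in }Q_T:=(0,T)\times\Om,\\[2mm]
u_\ep=0&\text{on }(0,T)\times\partial\Om,\\[1mm]
u_\ep(0)=u^0,\quad \partial_tu_\ep(0)=v^0&\text{in }\Om\subset\RR^3.
\end{array}\right.
\end{equation}
The periodic tensor $\bA_\ep$ is of order $1$ in a connected hard phase and of order $\ep^2$ in soft inclusions, and $b$ is a periodic magnetic field.

The two singular features of \eqref{sys} were first studied separately. For soft inclusions we refer to Allaire \cite{All} and Zhikov \cite{Zhi}, to \'Avila {\em et al.} \cite{AGMR} in elasticity, and to Kamotski, Smyshlyaev \cite{KaSm} for general symmetric systems. A large oscillating skew-symmetric term was homogenized by Tartar \cite{Tar} in hydrodynamics, and Briane, Casado-D\'iaz \cite{BC1} showed that in elastodynamics it increases the mass. In \cite{BC} the same authors combined the two features and found the following alternative:
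\begin{itemize}
\item When $b$ takes two directions on the interface, the limit displacement of the hard phase remains equal to $u^0$.
\item When $b$ keeps one direction $\xi$ on the interface, this displacement is $u^0+\al\,\xi$, where $\al$ solves a scalar wave equation with memory.
\end{itemize}
Their proof is the only one we know. It identifies the initial values, passes to the limit with smooth test functions subject to a magnetic constraint, extends the resulting space-time formulation by density, and proves uniqueness through a dual problem. The microscopic unknowns are then eliminated by a long computation.

We shorten this in three ways. First, we integrate \eqref{sys} in time before letting $\ep\to0$. The initial velocity becomes a source term, and the Lorentz term bears on the displacement, so that its limit comes from the same identity as the limit of the strain. The limit displacement also becomes an admissible test function, which removes the dual problem. Second, we test with $\psi(x/\ep)$ for {\em every} $\psi$ in the constrained cell space $V$. The limit problem then holds pointwise in $(t,x)$, which removes the density argument. Third, the alternative just says that the subspace $V_2\subset V$ of fields vanishing in the hard phase has codimension $0$ or $1$. With a complement orthogonal to $V_2$ for the elastic energy, no memory stress has to be computed.

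Theorems~\ref{thm.2s} and \ref{thm.hom} and Proposition~\ref{pro.K} cover Theorems 2.1 and 2.2 of \cite{BC}, with the same assumptions on the coefficients and the data, and no result of \cite{BC} is used. The printed statement needs three amendments: a missing term, an explicit second initial condition, and a mild condition on $\partial\Om$. They are explained in Remarks~\ref{rem.comp} and \ref{rem.ic}, and the first and third are shown to be necessary in Examples~\ref{exa.b} and \ref{exa.Om}. These remarks and examples play no part in the proofs. All our references to \cite{BC} are to its arXiv text.

The tools are not new. The cell problems, the spectral kernel, and the idea of writing $b\times\eta$ as a divergence in the hard phase are taken from \cite{BC}. Testing with divergence-free periodic fluxes is the method of \cite{All,Zhi,KaSm}, and the use of a single cell space $V$ follows \cite{KaSm}. Limits of the type \eqref{lorentz} below appear in Holmbom \cite{Hol}. Uniqueness through a time primitive is a classical device for hyperbolic equations, see Ladyzhenskaya \cite{Lad} and Lions, Magenes \cite{LiMa}. The splitting into a static lift and clamped modes is familiar in structural dynamics, see Craig, Bampton \cite{CrBa}.

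\subsection*{Notation}
\begin{itemize}
\item $Y:=(0,1)^3$, and the subscript $\sharp$ indicates $Y$-periodicity. For a periodic function $\psi$ we write $\psi^\ep(x):=\psi(x/\ep)$.
\item $(\phi,\psi):=\int_Y\phi\cdot\psi\,dy$.
\item $\e(u)$ is the symmetric part of $\nabla u$, and $\zeta\odot\xi$ that of $\zeta\otimes\xi$. The space of symmetric matrices is $\RR^{3\times3}_s$, and $\Div$ is the row-wise divergence.
\item $Jv(t):=\int_0^tv(s)\,ds$ and $(k*v)(t):=\int_0^tk(t-s)\,v(s)\,ds$.
\item Functions of $x\in\Om$ are extended by zero to $\RR^3$.
\end{itemize}
We use two-scale convergence in the following form, which for bounded sequences is equivalent to the usual one.
\begin{Def}[\cite{Ngu,All}]
Let $v_\ep$ be bounded in $L^\infty(0,T;L^2(\RR^3))$ and let $v$ belong to $L^\infty(0,T;L^2(\RR^3\times Y))$. We write $v_\ep\ts v$ if
\[
v_\ep\,\psi^\ep\to\int_Yv\,\psi\,dy\quad\text{in }\D'((0,T)\times\RR^3),\qquad\forall\,\psi\in L^2_\sharp(Y).
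\]
\end{Def}
This convergence commutes with $J$ and with multiplication by bounded periodic functions. We need only the two basic compactness results \cite[Theorem 1.2, Proposition 1.14(ii)]{All}, with $t$ as a parameter. Any sequence bounded as above has a two-scale convergent subsequence. If $\ep\nabla v_\ep$ satisfies the same bound, then $v\in L^\infty(0,T;L^2(\RR^3;H^1_\sharp(Y)))$ and $\ep\nabla v_\ep\ts\nabla_yv$.

\section{Statement of the result}
\subsection{Position of the problem}
The inclusion $Y_2$ is a smooth open set with $\overline{Y_2}\subset Y$, and $Y_1:=Y\setminus\overline{Y_2}$ is connected. Let $\chi_i$ be the periodic characteristic function of $Y_i$. We set $\bA_\ep:=\chi_1\bA_1+\ep^2\chi_2\bA_2$, where the periodic tensors $\bA_i(y)$ act on $\RR^{3\times3}_s$ and are measurable, bounded, symmetric and uniformly elliptic. As in \cite{BC}, the field $b\in L^\infty_\sharp(Y)^3$ satisfies
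\begin{equation}\label{mean}
\int_{Y_1}b\,dy=0.
\end{equation}
The set $\Om$ is bounded and open, and
\begin{equation}\label{dom}
H^1_0(\Om)=\{v\in H^1(\RR^3):v=0\text{ a.e. outside }\Om\}.
\end{equation}
This holds under the segment property \cite[Theorem 5.29]{AdFo}, hence for all Lipschitz domains. The inclusions may cut $\partial\Om$.

Let $u^0\in H^1_0(\Om)^3$, $v^0\in L^2(\Om)^3$, $f\in L^2(Q_T)^3$, and put $g:=v^0+Jf$. For fixed $\ep$ the Lorentz term is a bounded perturbation, so \eqref{sys} has a unique solution in $C^0([0,T];H^1_0(\Om))^3\cap C^1([0,T];L^2(\Om))^3$, and this solution satisfies the energy identity \cite[Chapter 3, Section 8]{LiMa}.

\medskip\noindent{\em The hard phase.}
Let $X$ be the space of restrictions to $Y_1$ of the fields of $H^1_\sharp(Y)^3$, modulo constants. A periodic field which is affine in $Y_1$ is constant there. Hence, by Korn's inequality, $\|\e_y(\psi)\|_{L^2(Y_1)}$ is a Hilbert norm on $X$. For $N\in\RR^{3\times3}_s$ and $\eta\in\RR^3$, and in view of \eqref{mean}, we may define $w_N,\vartheta_\eta\in X$ by
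\begin{align}
\int_{Y_1}\bA_1\big(N+\e_y(w_N)\big):\e_y(\psi)\,dy&=0,\qquad\forall\,\psi\in X,\label{cellw}\\
\int_{Y_1}\big[\bA_1\e_y(\vartheta_\eta):\e_y(\psi)+(b\times\eta)\cdot\psi\big]\,dy&=0,\qquad\forall\,\psi\in X.\label{cellt}
\end{align}
Set $\bA_1^*N:=\int_{Y_1}\bA_1(N+\e_y(w_N))\,dy$. This tensor is symmetric and positive definite, because
\[
\bA_1^*N:N'=\int_{Y_1}\bA_1\big(N+\e_y(w_N)\big):\big(N'+\e_y(w_{N'})\big)\,dy,
\]
and $N+\e_y(w_N)=0$ makes $w_N$ affine, hence constant, so that $N=0$.

\medskip\noindent{\em The soft phase.}
Define
\begin{gather*}
V:=\big\{\psi\in H^1_\sharp(Y)^3:\ \psi\text{ equals a constant }\psi_1\text{ in }Y_1,\quad b\times\psi=0\text{ in }Y_2\big\},\\
V_2:=\{\psi\in V:\psi_1=0\},\qquad a(\phi,\psi):=\int_{Y_2}\bA_2\e_y(\phi):\e_y(\psi)\,dy.
\end{gather*}
The space $V_2$ is closed in $H^1_0(Y_2)^3$, and $a$ is coercive on it. By the spectral theorem there is an $L^2$-orthonormal family $(h_j)$ with dense span in $V_2$, such that $a(h_j,\psi)=\mu_j^2\,(h_j,\psi)$ for all $\psi\in V_2$, with $\mu_j>0$. For $\phi\in L^2(Y)^3$ and $\eta\in\RR^3$ put
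\begin{equation}\label{S}
S(t)\phi:=\sum_j\frac{\sin(\mu_jt)}{\mu_j}\,(\phi,h_j)\,h_j,\qquad \bar K(t,\cdot)\,\eta:=S(t)\eta,\qquad r:=\bar Kv^0+\bar K*f.
\end{equation}
The matrix $\bar K$ is the kernel of \cite{BC}. Bessel's inequality gives
\begin{equation}\label{Sreg}
S(\cdot)\phi\in C^0([0,T];V_2)\cap C^1([0,T];L^2(Y_2))^3.
\end{equation}

\subsection{Statement of the results}
The first result characterizes the two-scale limit $z$ of $u_\ep-u^0$. As in the definition of $V$, $z_1$ denotes the value of $z$ in $Y_1$.

\begin{Thm}\label{thm.2s}
There is a unique pair $(z,u_3)$ with
\begin{equation}\label{class}
\left\{\begin{array}{l}
z\in L^\infty(0,T;L^2(\Om;V))\cap W^{1,\infty}(0,T;L^2(\Om\times Y))^3,\quad z(0)=0,\\[1mm]
z_1\in L^\infty(0,T;H^1_0(\Om))^3,\quad u_3\in L^\infty(0,T;L^2(\Om;X)),
\end{array}\right.
\end{equation}
such that, setting $u_1:=u^0+z_1$, $u_2:=z-z_1$ and $\si:=\bA_1(\e_x(u_1)+\e_y(u_3))$, we have in $\D'(Q_T)$
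\begin{align}
\int_{Y_1}\big[J\si:\e_y(\psi)+(b\times z_1)\cdot\psi\big]\,dy&=0,\qquad\forall\,\psi\in X,\label{A}\\
(\partial_tz-g,\psi)+a(Jz,\psi)+\psi_1\cdot\int_{Y_1}\big[b\times u_3-\Div_xJ\si\big]\,dy&=0,\qquad\forall\,\psi\in V.\label{B}
\end{align}
Moreover, as $\ep\to0$,
\begin{equation}\label{conv}
\begin{array}{ll}
u_\ep\ts u_1+u_2,&\quad\chi_1^\ep\,\e(u_\ep)\ts\chi_1\big(\e_x(u_1)+\e_y(u_3)\big),\\[1mm]
\partial_tu_\ep\ts\partial_tu_1+\partial_tu_2,&\quad\ep\,\chi_2^\ep\,\e(u_\ep)\ts\e_y(u_2).
\end{array}
\end{equation}
\end{Thm}

For the main result we assume, again as in \cite{BC}, that
\begin{equation}\label{regb}
b\neq0\ \text{ a.e. in }Y_2,\qquad P:=\frac{b\otimes b}{|b|^2}\in H^1(Y_2)^{3\times3}.
\end{equation}
The identities $P=P^t=P^2$ and $\operatorname{tr}P=1$ pass to the boundary values. So for a.e. $y\in\partial Y_2$, $P(y)$ is the orthogonal projection onto a line, and this line is what is meant by the direction of $b$ at $y$.

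Suppose that this direction is a fixed line $\RR\xi$, with $|\xi|=1$. Then the field $\hat b$ equal to $\xi$ in $Y_1$ and to $P\xi$ in $Y_2$ belongs to $V$. Subtracting its $a$-orthogonal projection onto $V_2$, we obtain the unique field $b^*$ such that
\begin{equation}\label{lift}
b^*\in V,\qquad b^*=\xi\ \text{ in }Y_1,\qquad a(b^*,\psi)=0,\quad\forall\,\psi\in V_2.
\end{equation}
In this case the homogenized quantities are
\begin{equation}\label{coef}
\left\{\begin{array}{lll}
k(t):=S(t)b^*,&\bar K_1(t):=(\partial_tk(t),b^*),&c^*:=a(b^*,b^*),\\[2mm]
\displaystyle m^*:=\int_{Y_1}\bA_1\e_y(\vartheta_\xi):\e_y(\vartheta_\xi)\,dy,&M^*:=m^*+(b^*,b^*),&\displaystyle\mu^*:=\int_Yb^*\,dy,\\[3mm]
\displaystyle V_1^*:=\int_{Y_1}\bA_1\e_y(\vartheta_\xi)\,dy,&\lambda^*:=-2\,V_1^*\xi,&A_1^*\zeta:=\bA_1^*(\zeta\odot\xi)\,\xi.
\end{array}\right.
\end{equation}
Clearly $M^*>0$ and $c^*\ge0$, with $c^*=0$ exactly when $b\times\xi=0$ a.e. in $Y_2$. The matrix $A_1^*$ is symmetric and positive definite, since $A_1^*\zeta\cdot\zeta'=\bA_1^*(\zeta\odot\xi):(\zeta'\odot\xi)$.

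\begin{Thm}\label{thm.hom}
Under assumption \eqref{regb}, one of the following two cases occurs.
\begin{itemize}
\item The directions of $b$ on $\partial Y_2$ span a space of dimension at least $2$, that is, $P$ is not a.e. constant on $\partial Y_2$. Then
\[
u_1=u^0,\qquad u_2=\bar Kv^0+\bar K*f.
\]
\item The field $b$ has a fixed direction $\xi$ on $\partial Y_2$. Then
\begin{equation}\label{u12}
u_1=u^0+\al\,\xi,\qquad u_2=\bar Kv^0+\bar K*f-\partial_tk*\partial_t\al+\al\,(b^*-\xi),
\end{equation}
where $\al$ is the unique solution in $W^{1,\infty}(0,T;L^2(\Om))\cap L^\infty(0,T;H^1_0(\Om))$ of
\begin{equation}\label{hom}
\left\{\begin{array}{l}
\partial_{tt}\big[M^*\al-\bar K_1*\partial_t\al\big]+\lambda^*\cdot\nabla\partial_t\al-\dv(A_1^*\nabla\al)+c^*\al=\mu^*\cdot f+F,\\[2mm]
\al(0)=0,\qquad p(0)=\mu^*\cdot v^0+V_1^*:\e(u^0).
\end{array}\right.
\end{equation}
Here the memory force $F$ and the momentum $p$ are
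\[
F:=-\,\partial_{tt}(r,b^*)+\dv\big(\bA_1^*\e(u^0)\,\xi\big),\qquad p:=\partial_t\big[M^*\al-\bar K_1*\partial_t\al+(r,b^*)\big].
\]
\end{itemize}
\end{Thm}
The equation in \eqref{hom} is understood in $\D'(Q_T)$. It implies $\partial_tp\in L^2(0,T;H^{-1}(\Om))$, so $p(0)$ is well defined. From \eqref{conv} we read off the weak limit in each phase.

\begin{Cor}
With $u_1,u_2$ given by Theorem~\ref{thm.hom}, we have weakly in $L^2(Q_T)^3$
\[
\chi_1^\ep u_\ep\rightharpoonup|Y_1|\,u_1,\qquad\chi_2^\ep u_\ep\rightharpoonup|Y_2|\,u_1+\int_{Y_2}u_2\,dy.
\]
\end{Cor}

Theorem 2.2 of \cite{BC} also lists the following properties of the kernel.

\begin{Pro}\label{pro.K}
Under \eqref{regb}, the range of $\bar K(t,y)$ lies in $\RR\,b(y)$ a.e., and the entries of $\bar K$ belong to
$L^\infty(0,T;H^1_0(Y_2))\cap W^{1,\infty}(0,T;L^2(Y_2))\cap W^{2,\infty}(0,T;H^{-1}(Y_2))$.
\end{Pro}

The proofs are in Section~\ref{s.proof}. The rest of this section compares the statements with those of \cite{BC}.

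\begin{Rem}\label{rem.comp}
Equations \eqref{A}, \eqref{B} are equivalent to the variational problem \cite[(2.6)]{BC}. They follow from it with the test functions $\big(\int_t^T\beta\,ds\big)\psi(y)$, $\beta\in C_c^\infty(Q_T)$. Conversely, they hold pointwise in $(t,x)$, as shown in Section~\ref{ss.2s}. So we may take $\psi=-\partial_t(\varphi_1+\varphi_2)$ in \eqref{B} and $\psi=\varphi_3$ in the time derivative of \eqref{A}, after regularizing the test functions $\varphi_i$ of \cite{BC} in time.

If $b^*=\hat b$, for instance if $b$ has a constant direction in $Y_2$, then $k=\bar K\xi$ and \eqref{u12}, \eqref{hom} are the formulas \cite[(2.13)--(2.18)]{BC}. The integrals there which pair $\bar K$ with $\e_y(\hat b)$ vanish by \eqref{lift}.

In general, a term $\al\,a(\hat b,\varphi_2)$ is lost between (3.12) and (3.15) of \cite{BC}. Put $d:=b^*-\hat b\in V_2$. By \eqref{u12}, the right-hand side of \cite[(2.14)]{BC} must be increased by
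\[
\rho:=\al\,d-(\partial_tS\,d)*\partial_t\al=\sum_j\mu_j\,(d,h_j)\,\big(\sin(\mu_j\,\cdot)*\al\big)\,h_j.
\]
Using $\psi=\hat b$ instead of $b^*$ in Section~\ref{ss.hom} gives the equation in the form \cite[(2.15)]{BC}, with $\partial_{tt}(\rho,\hat b)+a(\rho,\hat b)$ added on the left. Since $(\partial_{tt}+\mu_j^2)(\sin(\mu_j\,\cdot)*\al)=\mu_j\al$, the correction $\rho$ vanishes only if $b^*=\hat b$ or $\al=0$.
\end{Rem}

\begin{Rem}\label{rem.ic}
Equation \eqref{hom} is of second order in time, but only the condition $\al(0)=0$ is displayed in \cite{BC}. The condition on $p(0)$ is contained in the variational problem on which the uniqueness proof of \cite{BC} rests. We have also corrected three misprints: $u_1(0)$ equals $u^0$, the definition of $V_1^*$ contains $\bA_1$, and $c^*$ may vanish.

Condition \eqref{dom} is not stated in \cite{BC}, where $u_1(t)\in H^1_0(\Om)^3$ is asserted without proof. We use \eqref{dom} for this membership only, so our proof applies whenever that assertion is true.
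\end{Rem}

\begin{Exa}\label{exa.b}
The correction $\rho$ can be nonzero. Let $\bA_2$ be the identity, $b=0$ in $Y_1$ and $b=(\cos\theta,\sin\theta,0)$ in $Y_2$, where $\theta\in C_c^\infty(Y_2)$ equals $y_3$ in a ball $B$. Then $\xi=(1,0,0)$ and $\hat b=(\cos\theta)\,b$ in $Y_2$, so $-\Div\e(\hat b)=(\cos2y_3,\sin2y_3,0)$ in $B$. For $\phi\in C_c^\infty(B)$ we have $\phi\,b\in V_2$ and $a(\hat b,\phi\,b)=\int_B\phi\cos y_3\,dy$. Hence $b^*\ne\hat b$. If $v^0=f=0$ and $u^0=\phi^0\xi\neq0$, then $F=\dv(A_1^*\nabla\phi^0)\ne0$, so $\al\ne0$.
\end{Exa}

\begin{Exa}\label{exa.Om}
Some condition on $\Om$ is needed. Let $\Gamma\subset Y$ consist of the points whose coordinates have only the digits $1$ and $2$ in base $4$. This compact set has dimension $3/2$, hence zero measure and positive capacity. Take $\Om=Y\setminus\Gamma$, $Y_2\supset[\frac13,\frac23]^3$, $b=\chi_2\,\xi$ and $\ep=4^{-n}$. Then $\Gamma$ meets $8^n$ of the $64^n$ cells, each inside its copy of $[\frac13,\frac23]^3$.

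For $\beta\in C_c^\infty((0,T)\times Y)$ and $\psi\in V$, cut off $\beta\psi^\ep$ near $\Gamma$ inside these $8^n$ inclusions. The modification $\delta_\ep$ is parallel to $b^\ep$ and $\|\delta_\ep\|_{L^2}+\ep\|\nabla\delta_\ep\|_{L^2}=O(8^{-n/2})$. So the argument of Section~\ref{ss.2s} gives \eqref{B} in all of $(0,T)\times Y$, and the limit is the one associated with the cube $Y$.

Now let $u^0=f=0$ and $v^0=\phi\,\xi$, where $\phi>0$ is the first Dirichlet eigenfunction of $-\dv(A_1^*\nabla)$ in $Y$. Since $\lambda^*=0$, uniqueness gives $\al=\gamma(t)\phi(x)$. Moreover $\gamma\not\equiv0$, for otherwise $p(0)\le|Y_2|\,\phi<\mu^*\cdot v^0$. But $\phi$ is continuous and positive on $\Gamma$, so $\phi\notin H^1_0(\Om)$.
\end{Exa}

\section{Proof of the results}\label{s.proof}
\subsection{Proof of Theorem~\ref{thm.2s}}\label{ss.2s}
The Lorentz force does no work, so the energy identity bounds $\partial_tu_\ep$, $\chi_1^\ep\e(u_\ep)$ and $\ep\,\e(u_\ep)$ in $L^\infty(0,T;L^2)$. Recall Korn's inequality in $\RR^3$: if $v$ and $\e(v)$ are in $L^2(\RR^3)$, then $\|\nabla v\|_{L^2}\le\sqrt2\,\|\e(v)\|_{L^2}$. Hence, along a subsequence, $z_\ep:=u_\ep-u^0=J\partial_tu_\ep$ satisfies
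\[
\partial_tz_\ep\ts\partial_tz,\qquad z_\ep\ts z=J\partial_tz,\qquad\ep\,\e(z_\ep)\ts\e_y(z),\qquad\chi_1^\ep\,\e(z_\ep)\ts\Xi.
\]
The limits vanish for a.e. $x\notin\Om$, and $z\in L^\infty(0,T;L^2(\Om;H^1_\sharp(Y)))^3$. The last two convergences give $\e_y(z)=0$ in $Y_1$, so $z=z_1(t,x)$ there.

\subsubsection*{The strain and the Lorentz term in the hard phase}
Let $\tau\in L^2_\sharp(Y;\RR_s^{3\times3})$ vanish in $Y_2$, with $q:=\Div\tau\in L^2_\sharp(Y)^3$. By the product rule,
\begin{equation}\label{prod1}
\frac1\ep\,q^\ep\cdot z_\ep=\dv(\tau^\ep z_\ep)-\tau^\ep:\e(z_\ep)\ \longrightarrow\ \int_{Y_1}\tau:\big(\e_x(z_1)-\Xi\big)\,dy\quad\text{in }\D'((0,T)\times\RR^3).
\end{equation}
If $q=0$, the limit is zero. By \eqref{cellw} this applies to $\tau=\chi_1\bA_1(N+\e_y(w_N))$, whose mean $\bA_1^*N$ is an arbitrary symmetric matrix. Thus $\e_x(z_1)\in L^\infty(0,T;L^2(\RR^3))^{3\times3}$, and $z_1\in L^\infty(0,T;H^1_0(\Om))^3$ by Korn's inequality and \eqref{dom}.

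The fields $\tau$ with $q=0$ form the orthogonal complement of the closed subspace $\e_y(X)$ of $L^2(Y_1;\RR_s^{3\times3})$. Therefore $\Xi=\e_x(z_1)+\e_y(u_3)$ in $Y_1$ for some $u_3\in L^\infty(0,T;L^2(\Om;X))$. This proves \eqref{conv} along the subsequence.

The limit in \eqref{prod1} now equals $-\int_{Y_1}\tau:\e_y(u_3)\,dy=\int_{Y_1}q\cdot u_3\,dy$. By \eqref{cellt} we may take $\tau=\chi_1\bA_1\e_y(\vartheta_\eta)$ and $q=\chi_1\,b\times\eta$, for any $\eta\in\RR^3$. This yields
\begin{equation}\label{lorentz}
\frac1\ep\,\chi_1^\ep\,b^\ep\times z_\ep\ \longrightarrow\ \int_{Y_1}b\times u_3\,dy\quad\text{in }\D'(Q_T)^3.
\end{equation}

\subsubsection*{The limit equations}
By \eqref{conv}, the stress $\si_\ep:=\bA_\ep(x/\ep)\,\e(u_\ep)$ satisfies
\[
\si_\ep\ts\chi_1\si,\qquad\ep^{-1}\chi_2^\ep\,\si_\ep\ts\chi_2\,\bA_2\e_y(z).
\]
One integration in time turns \eqref{sys} into $\partial_tz_\ep-\Div J\si_\ep+\ep^{-1}b^\ep\times z_\ep=g$. Test this with $\beta\psi^\ep$, where $\beta\in C_c^\infty(Q_T)$ and $\psi\in H^1_\sharp(Y)^3$. The product rule gives, in $\D'(Q_T)$,
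\begin{equation}\label{prod2}
(\partial_tz_\ep-g)\cdot\psi^\ep-\dv\big((J\si_\ep)\psi^\ep\big)+\frac1\ep\Big[(b^\ep\times z_\ep)\cdot\psi^\ep+J\si_\ep:\big(\e_y(\psi)\big)^\ep\Big]=0.
\end{equation}
The first two terms converge to $(\partial_tz-g,\psi)-\dv_x\int_{Y_1}(J\si)\psi\,dy$. So the bracket tends to zero, that is,
\[
\int_Y(b\times z)\cdot\psi\,dy+\int_{Y_1}J\si:\e_y(\psi)\,dy=0.
\]
With $\psi$ supported in $Y_2$ we get $b\times z=0$ in $Y_2$, which completes \eqref{class}. What remains of the identity is \eqref{A}.

If $\psi\in V$, the last term of \eqref{prod2} reduces to
\[
\psi_1\cdot\Big(\frac1\ep\,\chi_1^\ep\,b^\ep\times z_\ep\Big)+\frac1\ep\,\chi_2^\ep\,J\si_\ep:\big(\e_y(\psi)\big)^\ep.
\]
By \eqref{lorentz} it tends to $\psi_1\cdot\int_{Y_1}b\times u_3\,dy+a(Jz,\psi)$. This proves \eqref{B}.

\subsubsection*{Uniqueness}
Let $(z,u_3)$ be any solution of \eqref{class}--\eqref{B}, and let $E:=\{\psi_1:\psi\in V\}\subset\RR^3$. By \eqref{B}, the orthogonal projection onto $E$ of $\Div_x\int_{Y_1}J\si\,dy$ is in $L^2(Q_T)^3$. As $X$ and $V$ are separable, \eqref{A} and \eqref{B} therefore hold for all $\psi$ at once, at a.e. $(t,x)$.

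Suppose that the data are zero. Take $\psi=u_3(t,x,\cdot)$ in \eqref{A} and $\psi=z(t,x,\cdot)$ in \eqref{B}, and add. The magnetic terms cancel, since $(b\times z_1)\cdot u_3=-z_1\cdot(b\times u_3)$. Integrating by parts in $\Om$, which is allowed because $z_1(t)\in H^1_0(\Om;E)$, we obtain
\[
\frac12\frac d{dt}\int_\Om\Big[(z,z)+a(Jz,Jz)+\int_{Y_1}\bA_1^{-1}J\si:J\si\,dy\Big]dx=0.
\]
The integral is a Lipschitz function of $t$ which vanishes at $t=0$. Hence $z=0$ and $\si=0$, and so $u_3=0$ in $X$. This proves uniqueness, and with it the convergence \eqref{conv} of the whole family.\qed

\subsection{Proof of Theorem~\ref{thm.hom}}\label{ss.hom}
Any $\psi\in V$ satisfies $P\psi=\psi$ in $Y_2$, hence $P\psi_1=\psi_1$ a.e. on $\partial Y_2$. If $\psi_1\ne0$, then $b$ has the fixed direction $\psi_1$ on $\partial Y_2$. Consequently
\[
V=V_2\ \text{ in the first case},\qquad V=V_2\oplus\RR\,b^*\ \text{ in the second}.
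\]
Let $(z,u_3)$ be any pair satisfying \eqref{class}. We write
\[
z=\al\,b^*+v,\qquad z_1=\al\,\xi,\qquad v(t,x,\cdot)\in V_2,
\]
where the terms containing $\al$ are absent in the first case. In the second, $\al=z_1\cdot\xi$ has the regularity stated in the theorem, and $\al(0)=0$. We now put \eqref{A}, then \eqref{B} on $V_2$, then \eqref{B} at $b^*$, into equivalent forms.

\subsubsection*{The two cell problems}
Differentiate \eqref{A} in time. By \eqref{cellw}, \eqref{cellt} and $z_1(0)=0$, it is equivalent to
\begin{equation}\label{u3}
u_3=w_{\e_x(u_1)}+\partial_t\al\;\vartheta_\xi.
\end{equation}
On $V_2$ it suffices to test \eqref{B} with the $h_j$. Since $a(b^*,h_j)=0$, this says that $\gamma_j:=(Jv,h_j)$ solves
\[
\partial_{tt}\gamma_j+\mu_j^2\,\gamma_j=(g-\partial_t\al\,b^*,h_j),\qquad\gamma_j(0)=\partial_t\gamma_j(0)=0.
\]
By Duhamel's formula this is equivalent to $Jv=S*(g-\partial_t\al\,b^*)$. As $g=v^0+Jf$, differentiation gives the equivalent form
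\begin{equation}\label{v}
v=\bar Kv^0+\bar K*f-\partial_tk*\partial_t\al.
\end{equation}
Since $u_2=z-z_1$, this settles the first case and proves \eqref{u12} in the second.

\subsubsection*{The equation in the direction of the field}
Test \eqref{cellt} with $u_3$ and \eqref{cellw} with $\vartheta_\xi$. In view of \eqref{u3} we get
\[
\xi\cdot\int_{Y_1}b\times u_3\,dy=\int_{Y_1}\bA_1\e_y(\vartheta_\xi):\e_y(u_3)\,dy=m^*\partial_t\al-V_1^*:\e(u^0)-V_1^*\xi\cdot\nabla\al.
\]
Moreover \eqref{u3}, \eqref{v} and \eqref{lift} give respectively
\[
\int_{Y_1}J\si\,dy=\bA_1^*\e(Ju_1)+\al\,V_1^*,\qquad(\partial_tz,b^*)+m^*\partial_t\al=p,\qquad a(Jz,b^*)=c^*J\al.
\]
Thus \eqref{B} with $\psi=b^*$ reads
\begin{equation}\label{int}
p+\lambda^*\cdot\nabla\al+J\Big[c^*\al-\dv\big(A_1^*\nabla\al+\bA_1^*\e(u^0)\,\xi\big)-\mu^*\cdot f\Big]=\mu^*\cdot v^0+V_1^*:\e(u^0).
\end{equation}
The time derivative of \eqref{int} is the equation in \eqref{hom}, and its value at $t=0$ is the condition on $p(0)$. So, given $\al(0)=0$, \eqref{int} is equivalent to \eqref{hom}.

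\subsubsection*{Uniqueness of $\al$}
The difference $\omega$ of two solutions of \eqref{hom} solves \eqref{int} with zero data. Apply $J$ to this equation. Since $\omega$ and $\bar K_1*\partial_t\omega$ vanish at $t=0$, we find that $\al:=J\omega$ solves it as well. For this $\al$ and zero data, define $u_3$ by \eqref{u3}, $v$ by \eqref{v}, and $z:=\al\,b^*+v$. Then $v=-\,k*\partial_t\omega$, so $(z,u_3)$ satisfies \eqref{class} by \eqref{Sreg}. By the three equivalences above it solves \eqref{A} and \eqref{B} with zero data. Theorem~\ref{thm.2s} gives $z=0$, whence $\al=0$ and $\omega=0$.\qed

\subsection{Proof of Proposition~\ref{pro.K}}
Everything except the bound in $W^{2,\infty}(0,T;H^{-1}(Y_2))$ is contained in \eqref{Sreg}. When $P$ is Lipschitz, that bound follows at once from $\partial_{tt}(\bar K\eta,\phi)=-a(\bar K\eta,P\phi)$. Under \eqref{regb} alone we argue by truncation, all norms being taken on $Y_2$.

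Let $\psi\in(H^1_0\cap L^\infty)(Y_2)^3$. Then $P\psi\in V_2$ and $(\psi,h_j)=(P\psi,h_j)$, so that $\sum_j\mu_j^2(\psi,h_j)^2=a(P\psi,P\psi)$. Hence, for $\phi\in L^2(Y_2)^3$ and $\ell\ge1$,
\[
\nu_\ell(\phi):=\Big(\sum_{\mu_j\ge\ell}(\phi,h_j)^2\Big)^{1/2}\le\|\phi-\psi\|_{L^2}+\frac C\ell\big(\|\nabla\psi\|_{L^2}+\|\psi\|_{L^\infty}\big).
\]
For a unit vector $\eta$, the choice $\psi=\min\{1,\ell\operatorname{dist}(y,\partial Y_2)\}\,\eta$ gives $\nu_\ell(\eta)\le C\ell^{-1/2}$. For $\phi$ in the unit ball of $H^1_0(Y_2)^3$, obtain $\psi$ by truncating the components of $\phi$ at $\pm\ell^{1/3}$. Then $\|\phi-\psi\|_{L^2}\le\ell^{-2/3}\|\phi\|_{L^6}^3$, and Sobolev's inequality gives $\nu_\ell(\phi)\le C\ell^{-2/3}$. Therefore
\[
\sum_j\mu_j\,|(\eta,h_j)(\phi,h_j)|\le C+\sum_{n\ge0}2^{n+1}\nu_{2^n}(\eta)\,\nu_{2^n}(\phi)\le C+C\sum_{n\ge0}2^{-n/6}<\infty,
\]
uniformly in $\eta$ and $\phi$. The left-hand side is a Lipschitz constant for the function $t\mapsto(\partial_t\bar K(t)\eta,\phi)=\sum_j\cos(\mu_jt)(\eta,h_j)(\phi,h_j)$. So $\partial_t\bar K$ is Lipschitz with values in $H^{-1}(Y_2)^{3\times3}$.\qed

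\begin{thebibliography}{20}
\bibitem{AdFo}{\sc R.A.~Adams \& J.J.F.~Fournier:} {\em Sobolev Spaces}, 2nd edition, Academic Press, 2003.

\bibitem{All}{\sc G.~Allaire:} ``Homogenization and two-scale convergence'', {\em SIAM J. Math. Anal.}, {\bf 23} (1992), 1482--1518.

\bibitem{AGMR}{\sc A.~\'Avila, G.~Griso, B.~Miara \& E.~Rohan:} ``Multiscale modeling of elastic waves: theoretical justification and numerical simulation of band gaps'', {\em Multiscale Model. Simul.}, {\bf 7} (2008), 1--21.

\bibitem{BC1}{\sc M.~Briane \& J.~Casado-D\'iaz:} ``Increase of mass and nonlocal effects in the homogenization of magneto-elastodynamics problems'', arXiv:1806.10998, 2018.

\bibitem{BC}{\sc M.~Briane \& J.~Casado-D\'iaz:} ``Homogenization of an elastodynamics system with a strong magnetic field and soft inclusions inducing a viscoelastic effective behavior'', arXiv:1910.01328, 2019.

\bibitem{CrBa}{\sc R.R.~Craig \& M.C.C.~Bampton:} ``Coupling of substructures for dynamic analyses'', {\em AIAA J.}, {\bf 6} (1968), 1313--1319.

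\bibitem{Hol}{\sc A.~Holmbom:} ``Homogenization of parabolic equations: an alternative approach and some corrector-type results'', {\em Appl. Math.}, {\bf 42} (1997), 321--343.

\bibitem{KaSm}{\sc I.V.~Kamotski \& V.P.~Smyshlyaev:} ``Two-scale homogenization for a general class of high contrast PDE systems with periodic coefficients'', {\em Appl. Anal.}, {\bf 98} (2019), 64--90; arXiv:1309.4579.

\bibitem{Lad}{\sc O.A.~Ladyzhenskaya:} {\em The Boundary Value Problems of Mathematical Physics}, Springer, 1985.

\bibitem{LiMa}{\sc J.-L.~Lions \& E.~Magenes:} {\em Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{Ngu}{\sc G.~Nguetseng:} ``A general convergence result for a functional related to the theory of homogenization'', {\em SIAM J. Math. Anal.}, {\bf 20} (1989), 608--623.

\bibitem{Tar}{\sc L.~Tartar:} ``Homog\'en\'eisation en hydrodynamique'', in {\em Singular Perturbations and Boundary Layer Theory}, Lecture Notes in Mathematics, Springer, 1977, 474--481.

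\bibitem{Zhi}{\sc V.V.~Zhikov:} ``On an extension of the method of two-scale convergence and its applications'', {\em Sb. Math.}, {\bf 191} (2000), 973--1014.
\end{thebibliography}
\end{document}
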